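\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Smoothing complete intersections]{Smoothing Artinian complete
intersections\\ by connected sums and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and P\u{a}unescu proved that a $1$-connected Poincar\'e
$\Q$-algebra of formal dimension at most $11$ comes from a closed
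manifold as soon as its middle inner product is integral. They went on to
realize all degrees and signatures of homogeneous artinian complete
intersections by manifolds, in dimensions $4$ and $8$. We give short
proofs of both results. Rational surgery is used as in the original, but
the four squares theorem, Hilbert symbols and the Hasse--Minkowski
theorem are no longer needed. The Pontrjagin classes are taken from a
connected sum of projective planes, and the inner product is prescribed
by interpolation on a grid.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Complete intersections}
\label{subsec:ci}

A {\it homogeneous artinian complete intersection} is a graded algebra
\[
\A=\Q[x_1,\dots,x_n]/(f_1,\dots,f_n)\, ,\qquad |x_i|=2\, ,
\]
where $f_1,\dots,f_n$ is a regular sequence of forms, of polynomial
degrees $d_i\ge 2$. Regularity amounts to saying that the origin is the
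only common zero of the $f_i$ in $\C^n$. As in \cite{PP}, we call $\A$ a
{\it homogeneous $WACI$}, with {\it degree vector}
$\underline d=(d_1,\dots,d_n)$. Such an algebra is a $1$-connected
rational Poincar\'e duality algebra ($\Q$--$PDA$), of formal dimension
$2\sum_i(d_i-1)$, and
\begin{equation}
\label{eq:hilb}
\sum_j \dim_{\Q}\A^{2j}\; t^j=\prod_{i=1}^n(1+t+\dots+t^{d_i-1})\, ;
\end{equation}
see for instance \cite{H}.

\subsection{Smoothability and integrality}
\label{subsec:int}

A $1$-connected $\Q$--$PDA$ $\A$ of formal dimension $m$ is
{\it smoothable} if $\A\cong H^*(M,\Q)$, as graded algebras, for some
$1$-connected closed smooth $m$-manifold $M$.

Suppose that $m=4k$. An {\it orientation} is a nonzero element
$\omega\in\A^{4k}$. It defines an inner product on $\A^{2k}$, by the rule
$gh=(g\cdot_\omega h)\,\omega$. We say that $\A$ is {\it integral} if,
for some orientation $\omega$, the space $\A^{2k}$ has a basis
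$e_1,\dots,e_r$ such that
\begin{equation}
\label{eq:z}
e_i^2=\epsilon_i\,\omega\quad\text{with}\quad \epsilon_i=\pm1\, ,
\qquad e_ie_j=0\quad\text{for}\quad i\ne j\, .
\end{equation}
Such a basis exists exactly when the Witt class of
$(\A^{2k},\cdot_\omega)$ lies in $W(\Z)\subset W(\Q)$; see
\cite[IV.2]{MH}. The intersection form of a closed oriented manifold is
unimodular, so smoothable algebras are integral.

\subsection{Main results}
\label{subsec:res}

We reprove, in full, the two existence theorems for manifolds of
\c{S}.~Papadima and L.~P\u{a}unescu \cite[Theorems 3.2 and 4.1]{PP}.
Their paper also contains a degree formula for the signature, and an
integrality test in terms of local invariants. These are neither used nor
reproved here. The one deep tool we need is the rational surgery theorem
of Sullivan and Barge, which is also the starting point of \cite{PP}. It
leaves two things to be found: algebras that are integral, and admissible
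Pontrjagin classes in them.

Section~\ref{sec:low} deals with the Pontrjagin classes.
Theorem~\ref{thm:smooth} says that integrality implies smoothability, for
$m\le 11$. For $m=8$, the proof in \cite{PP} matches the Pontrjagin
numbers of $a\,\C\PP^4+b\,\C\PP^2\times\C\PP^2$. This leads to a
Diophantine system, solved by the four squares theorem, with separate
arguments for the signatures $0,1,2,3$. We observe instead that
\eqref{eq:z} is the multiplication table of a connected sum of
quaternionic projective planes. The Pontrjagin classes of that manifold
therefore already lie in $\A$, and no equation has to be solved. The
argument also identifies the higher dimensions in which the theorem holds
(Remark~\ref{rem:planes}). The closest precedents we know are the passage
from rational projective planes to rational projective spaces, by Kennard
and Su \cite{KS}, and the use of such planes to realize Betti numbers, by
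Li and Lin \cite[\S 7]{LL}.

Section~\ref{sec:hom} deals with the algebras. Theorem~\ref{thm:real} says
that, for $m=4$ or $8$, every degree vector occurs for a manifold, with
every signature allowed by the rank. The proof in \cite{PP} runs through
seven degree vectors. It draws on known examples, and treats the remaining
cases by diagonalizing the forms of two one-parameter families and
computing their Hilbert symbols at all odd primes. We use a single
construction (Lemma~\ref{lem:grid}), in which the signs $\epsilon_i$ are
chosen first and the last relation is then found by interpolation. Thus
integrality holds by construction.

The formula in Lemma~\ref{lem:grid} is an elementary instance of the
classical Euler--Jacobi, or Cayley--Bacharach, relation. Over $\R$,
Khovanskii used that relation to bound the index of a polynomial vector
field with given degrees, and he constructed examples showing that the
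bounds are sharp \cite{K1,K2}. Blekherman \cite{Bl} obtains semidefinite
forms of rank $6$ on quaternary quadrics from eight weighted points. This
goes back to Hilbert, and the choice of the vertices of a cube to
Robinson \cite{R}. What we add is a choice of rational weights that
gives \eqref{eq:z}.

\section{Smoothing in small dimensions}
\label{sec:low}

\subsection{Rational surgery}
\label{subsec:sb}

We recall the theorem of Sullivan \cite[Theorem 13.2]{S} and Barge
\cite{Ba}; see also \cite[Theorem 2.1 and Remark 2.2]{Su}. It is usually
stated for $1$-connected rational spaces, and every $1$-connected
$\Q$--$PDA$ is the cohomology algebra of such a space \cite{S}.

Let $\A$ be a $1$-connected $\Q$--$PDA$ of formal dimension $m\ge5$. If
$4\nmid m$, then $\A$ is smoothable. If $m=4k$, then $\A$ is smoothable
provided that there are an orientation $\omega$, classes
$q_i\in\A^{4i}$ ($1\le i\le k$), and a closed oriented smooth
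$m$-manifold $N$, with the following properties.
\begin{enumerate}
\item[(a)] $\A^{2k}$ has a basis satisfying \eqref{eq:z}.
\item[(b)] $q_{i_1}\cdots q_{i_l}=
\langle p_{i_1}(N)\cdots p_{i_l}(N),[N]\rangle\,\omega$, whenever
$i_1+\dots+i_l=k$.
\item[(c)] $L_k(q_1,\dots,q_k)=\sigma\,\omega$, where $L_k$ is the
Hirzebruch polynomial and $\sigma$ is the signature of $\cdot_\omega$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.2]{PP}}]
\label{thm:smooth}
A $1$-connected $\Q$--$PDA$ $\A$ of formal dimension $m\le 11$ is
smoothable if and only if either $4\nmid m$, or $4\mid m$ and $\A$ is
integral.
\end{theorem}

\begin{proof}
Necessity was noted in \S\ref{subsec:int}. If $m\le3$, then $\A$ is the
cohomology of a point, of $S^2$, or of $S^3$. By \S\ref{subsec:sb}, we
are left with an integral algebra of formal dimension $4k$, where $k=1$
or $2$. Choose $\omega$ and $e_1,\dots,e_r$ as in \eqref{eq:z}.

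Let $Y=\C\PP^2$ if $k=1$, and $Y=\HH\PP^2$ if $k=2$, oriented so as to
have signature $1$. Put
\[
N=\epsilon_1Y\,\#\cdots\#\,\epsilon_rY\, ,
\]
where the signs indicate orientations, and $N=S^{4k}$ if $r=0$. Then
$H^*(N,\Q)$ has a basis $1,u_1,\dots,u_r,\nu$, with $|u_i|=2k$,
$\langle\nu,[N]\rangle=1$, $u_i^2=\epsilon_i\nu$, and $u_iu_j=0$ for
$i\ne j$. By \eqref{eq:z}, there is a morphism of graded algebras
\[
\iota\colon H^*(N,\Q)\longrightarrow\A\, ,\qquad
\iota(u_i)=e_i\, ,\quad \iota(\nu)=\omega\, .
\]
If $k=1$, this is an isomorphism, because $\A^1=\A^3=0$.

Otherwise, take $q_i=\iota(p_i(N))$. Property (a) is our hypothesis.
Property (b) holds because $\iota$ is multiplicative and
$\iota(\nu)=\omega$. Property (c) is the image under $\iota$ of the
signature theorem for $N$, which reads
$L_k(p_1(N),\dots,p_k(N))=(\sum_i\epsilon_i)\,\nu$.
\end{proof}

\begin{remark}
\label{rem:planes}
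For any $k\ge1$, one may take for $Y$ a {\it rational projective plane}
of dimension $4k$, if one exists. This means a smoothing of $\Q[x]/(x^3)$,
with $|x|=2k$. Indeed, a generator of $H^{2k}(Y,\Z)$ modulo torsion has
self-intersection $\pm1$, and nothing else was used. Conversely,
$\Q[x]/(x^3)$ is itself integral. Hence {\it integrality implies
smoothability in dimension $4k$ if and only if there is a rational
projective plane of dimension $4k$}. Up to $512$, these dimensions are
$4$, $8$, $16$, $32$, $128$ and $256$; see \cite{Su} and
\cite[Theorem A]{KS}.
\end{remark}

\section{Homogeneous complete intersections}
\label{sec:hom}

Fix a degree vector, with $2\le d_1\le\dots\le d_n$ and
$\sum_i(d_i-1)=2k$. By \eqref{eq:hilb}, the rank $r=\dim_\Q\A^{2k}$ of a
corresponding algebra depends only on $\underline d$. The signature is
necessarily a sum of $r$ signs.

\begin{theorem}[{\cite[Theorem 4.1]{PP}}]
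\label{thm:real}
Let $k=1$ or $2$, and let $\sigma=\epsilon_1+\dots+\epsilon_r$, with
arbitrary $\epsilon_i=\pm1$. Then there is a $1$-connected closed oriented
smooth $4k$-manifold of signature $\sigma$, whose rational cohomology is
a homogeneous $WACI$ with degree vector $\underline d$.
\end{theorem}

We prepare the proof by recalling Lagrange interpolation. For $i<n$,
choose a set $X_i\subset\Q$ with $d_i$ elements. Put
\[
X=X_1\times\dots\times X_{n-1}\, ,\qquad
s=\sum_{i<n}(d_i-1)=2k+1-d_n
\]
(for $n=1$, the grid $X$ is a point). Let $V_j\subset\Q^X$ be the space
of functions given by polynomials of degree at most $j$ in
$x_1,\dots,x_{n-1}$, with $V_j=0$ for $j<0$. The characteristic function
of a point $P\in X$ is
\[
\delta_P=c(P)\prod_{i<n}\ \prod_{a\in X_i\setminus\{P_i\}}(x_i-a)\, ,
\]
for a constant $c(P)\in\Q^*$. So the $|X|$ monomials $x^\alpha$ with
$\alpha_i<d_i$ for all $i<n$ span $\Q^X$, and form a basis. Those with
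$|\alpha|\le j$ form a basis of $V_j$, since $x_i^{d_i}$ agrees on $X$
with a polynomial of lower degree. Exactly one basis monomial has the top
degree $s$, and its coefficient in $g=\sum_P g(P)\delta_P$ is
$\sum_P c(P)g(P)$. Writing $\sum_X$ for the sum of the values of a
function, we get
\begin{equation}
\label{eq:lag}
V_j=\Q^X\quad\text{for}\quad j\ge s\, ,\qquad
V_{s-1}=\Big\{g\in\Q^X \;\Big|\; \sum_X cg=0\Big\}\, .
\end{equation}

\begin{lemma}
\label{lem:grid}
Let $f\in V_{d_n}$ have no zero on $X$. Then there are a homogeneous
$WACI$ $\A$ with degree vector $\underline d$, and an orientation
$\omega$, such that
\begin{equation}
\label{eq:form}
\A^{2k}=V_k/fV_{k-d_n}\qquad\text{and}\qquad
g\cdot_\omega h=\sum_X\frac{c\,g\,h}{f}\, .
\end{equation}
\end{lemma}

\begin{proof}
Set $f_i=\prod_{a\in X_i}(x_i-ax_n)$, for $i<n$. Let $f_n$ be a form of
degree $d_n$ such that $f_n(P,1)=f(P)$, for $P\in X$. Every nonzero
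complex solution of $f_1=\dots=f_{n-1}=0$ is a multiple of some $(P,1)$,
where $f_n$ does not vanish. Thus $\A=\Q[x_1,\dots,x_n]/(f_1,\dots,f_n)$
is a homogeneous $WACI$.

Modulo $f_1,\dots,f_{n-1}$, the forms of degree $j$ are spanned by the
monomials $x^\alpha x_n^{j-|\alpha|}$, with $\alpha_i<d_i$ and
$|\alpha|\le j$. Evaluation at the points $(P,1)$ sends these monomials
to our basis of $V_j$. It therefore identifies the two spaces, and it
respects products. Factoring out $f_n$, we obtain
$\A^{2j}=V_j/fV_{j-d_n}$, for all $j$.

In particular $\A^{4k}=\Q^X/fV_{s-1}$, since $2k-d_n=s-1$. By
\eqref{eq:lag}, the map $g\mapsto\sum_X cg/f$ induces an isomorphism
$\A^{4k}\to\Q$. Let $\omega$ be the preimage of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
It is enough to choose $f$ so that \eqref{eq:form} has the matrix
$\diag(\epsilon_1,\dots,\epsilon_r)$, in some basis. Then
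Theorem~\ref{thm:smooth} gives a manifold with cohomology $\A$, and one of
its two orientations has signature $\sigma$.

{\em Case $d_n>k$.} Here $s\le k<d_n$, so $V_k=V_{d_n}=\Q^X$ and
$V_{k-d_n}=0$. Every function $f$ without zeros is allowed, and
$\A^{2k}=\Q^X$. In particular $|X|=r$, and we may index the signs by $X$.
Take $f(P)=\epsilon_P\,c(P)$. By \eqref{eq:form}, the functions $\delta_P$
form the required basis.

{\em Case $d_n\le k$.} This forces $k=2$ and $\underline d=(2,2,2,2)$, so
$r=6$, $s=3$ and $|X|=8$. Number the points of $X$ from $1$ to $8$. As
$\sigma$ is even, the numbers $u=(\sigma-1)/2$ and $v=(\sigma+1)/2$ are
nonzero. Define two functions on $X$ by
\[
b=(\epsilon_1,\dots,\epsilon_6,\,u^2,\,-v^2)\, ,\qquad
w=(0,\dots,0,\,u^{-1},\,v^{-1})\, .
\]
They satisfy
\begin{equation}
\label{eq:sums}
\sum_X b=\sigma+u^2-v^2=0\, ,\qquad \sum_X bw=u-v=-1\, ,\qquad
\sum_X bw^2=0\, .
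\end{equation}
Take $f=b/c$, and $e_i=f\,(\delta_i+\epsilon_iw)$ for $1\le i\le6$. The
first two identities in \eqref{eq:sums} give $\sum_X cf=0$ and
$\sum_X ce_i=\epsilon_i-\epsilon_i=0$. Hence $f$ and the $e_i$ belong to
$V_2$, by \eqref{eq:lag}, and Lemma~\ref{lem:grid} applies. The third
identity, together with $\delta_iw=0$ for $i\le 6$, gives
\[
e_i\cdot_\omega e_j
=\sum_X b\,(\delta_i+\epsilon_iw)(\delta_j+\epsilon_jw)
=\sum_X b\,\delta_i\delta_j=
\begin{cases}
\epsilon_i\, , & \text{if}\quad i=j\, ;\\
0\, , & \text{if}\quad i\ne j\, .
\end{cases}
\]
So the classes of $e_1,\dots,e_6$ are independent, and they form the
required basis of $\A^4$.
\end{proof}

\begin{example}
\label{ex:six}
Let $\underline d=(2,2,2,2)$ and $\sigma=6$. Take $X=\{0,1\}^3$, with
$(0,0,0)$ and $(1,1,1)$ as its last two points. At a vertex with $0,1,2,3$
nonzero coordinates, $-4f$ takes the value $25,-4,4,49$ respectively. So
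the relations $x_i(x_i-x_4)$, for $i\le3$, and
\[
25x_4^2-29(x_1+x_2+x_3)x_4+37(x_1x_2+x_1x_3+x_2x_3)
\]
present the rational cohomology of a closed $8$-manifold with definite
intersection form of rank $6$.
\end{example}

\begin{remark}
\label{rem:family}
Although this is not needed above, Lemma~\ref{lem:grid} also explains the
longest computation of \cite{PP}. The algebra $\B(t)$ studied there has
relations $x_i^2-x_4^2$, for $i\le3$, and $\sum_{i<j}x_ix_j-tx_4^2$, where
$t\in\Q\setminus\{-2,0,6\}$. It comes from the grid $X=\{\pm1\}^3$, with
$c(P)=P_1P_2P_3/8$. For the inner product $\sum_X cgh/f$ on $\Q^X$, the
vector $f$ is isotropic and $V_2=f^\perp$. Hence $\Q^X$ is the orthogonal
sum of $\B^4(t)=f^\perp/\Q f$ and a hyperbolic plane. In the basis
$\{f\delta_P\}$, its matrix is
\[
\tfrac18\diag(6-t,\,-2-t,\,-2-t,\,-2-t,\,t,\,t,\,t,\,t)\, .
\]
Taking determinants, we see that integrality forces $|(t-6)(t+2)|$ to be
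a square. Conversely, if it is a square, then rescaling by $8(t+2)$ turns
the first four entries into signed squares. The remaining block
$\diag(a,a,a,a)$ is equivalent to $\pm\diag(1,1,1,1)$, through
multiplication by a rational quaternion of norm $|a|$, which exists by
the four squares theorem. Thus $\B(t)$ is smoothable exactly when
$|(t-6)(t+2)|$ is a square, as found in \cite[Lemma 4.7]{PP}.
\end{remark}

\end{document}
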